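\documentclass[aps,pra,a4paper,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Impulsive molecular alignment at arbitrary ellipticity: an exact superposition law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field-free alignment created by a short elliptically polarized pulse is known to resemble, below saturation, the sum of the effects of two cross-polarized pulses. This approximation is replaced here by an identity. For linear and symmetric-top molecules in the sudden regime, the alignment along all three axes is an explicit linear transform of the alignment produced by linear polarization, taken as a function of the kick strength. The transform holds at every intensity. It does not depend on the molecule, the temperature, the delay or the presence of isotropic collisions. Its lowest order is the usual rule, whose error is bounded uniformly in time. The law implies that one probe direction determines the full alignment tensor. For a rigid linear molecule no ellipticity makes the minor axis exactly isotropic, and the permanent value of $\langle\cos^2\theta\rangle$ along this axis saturates at $1/4$ for all ellipticities. Axial symmetry of the polarizability is shown to be necessary for the law to hold for all tensor observables.
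\end{abstract}
\maketitle

\section{Introduction}

Short nonresonant laser pulses are a standard tool for ordering the axes of gas-phase molecules \cite{Stap,Koch}. The pulse creates a rotational wave packet, and the sample then shows revivals of alignment on top of a permanent component, with no field present. For linear polarization the problem has cylindrical symmetry, and analytical solutions and models are available \cite{Leibscher,Mirahmadi,Lohr}. Circular polarization keeps this symmetry and aligns molecules along the propagation axis \cite{Smeenk}. Elliptical polarization breaks it. The magnetic sublevels are then coupled, and the dynamics has been computed numerically for each ellipticity \cite{Daems,Hertz,Liu}. Daems \textit{et al.} \cite{Daems} found in this way that the alignment alternates between two orthogonal axes when one third of the intensity is carried by the minor axis of the ellipse.

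A simple rule organizes these results. Rouz\'ee \textit{et al.} \cite{Rouzee}, extending a weak-field decomposition \cite{Fourkas}, proposed to add the effects of the two Cartesian components of the field. Hertz \textit{et al.} \cite{Hertz} tested the rule in CO$_2$ by probing two directions, and related the ellipticity of Ref.~\cite{Daems} to the magic angle. The rule rests on the numerical observation that the alignment is roughly proportional to the intensity. It comes without an error estimate and is not meant to hold at saturation \cite{Rouzee}. To my knowledge, no relation between the linear and elliptical responses has been established in the nonperturbative regime.

The present paper derives such a relation. It is exact in the sudden approximation, the model used in Refs.~\cite{Daems,Rouzee}. Symmetry alone does not imply it: from fourth order in the fluence, isotropy allows more tensor structures than linear polarization can distinguish. The additional ingredient is that the phase difference imprinted by the pulse on two orientations of the molecular axis is always a single off-diagonal element of the kick tensor. This leaves one tensor structure at each order. The law is stated and proved first. It is then used to bound the error of the usual rule, to reduce the three-dimensional characterization to one probe direction, and to analyze the magic ellipticity up to saturation.

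\section{Theoretical setup}

Units with $\hbar=1$ are used. The pump field is $\Lambda(t)[a\cos(\omega t)\bm x+b\sin(\omega t)\bm y]$, with $a^2+b^2=1$ and $0\le a^2\le1/2$, so that $x$ is the minor axis. The polarizability has anisotropy $\Delta\alpha$ and is axially symmetric about the unit vector $\bm n$, with $n_i=\cos\theta_i$. In the sudden approximation the pulse acts as
\begin{equation}
U=e^{iV},\qquad V=\bm n\cdot K\bm n,
\label{kick}
\end{equation}
\begin{equation}
K=\mathrm{diag}(k_x,k_y,k_z)=\xi\,\mathrm{diag}(a^2,b^2,0),
\end{equation}
where $\xi=(\Delta\alpha/4)\int\Lambda^2dt$ is the kick strength, taken positive for definiteness. The law below holds for any real $k_i$. Adding a multiple of the identity to $K$ only changes a global phase. The relevant parameters are thus the gaps
\begin{equation}
d_x=|k_y-k_z|,\quad d_y=|k_z-k_x|,\quad d_z=|k_x-k_y|,
\end{equation}
and their squares $q_i=d_i^2$. The angular momentum that the kick gives to a classical molecule is
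\begin{equation}
\bm L=2\,\bm n\times K\bm n,\qquad L_x^2=4q_xn_y^2n_z^2,
\label{L}
\end{equation}
with cyclic permutations for $L_y^2$ and $L_z^2$. For a linear molecule, $U^\dagger\bm JU=\bm J+\bm L$. Since $L^2/4$ is the variance of the $k_i$ with weights $n_i^2$, one has $L\le d\equiv\max_id_i=b^2\xi$.

Wave functions depend on the orientation $g\in SO(3)$ of the molecule. Linear molecules correspond to the subspace of functions of $\bm n$ alone, which is preserved by $V$ and by rotations. Two assumptions are made.

(i) The initial density operator $\rho$ commutes with all rotations of the laboratory frame. Any temperature and any nuclear spin weights are allowed.

(ii) The evolution after the pulse is isotropic. It may include centrifugal distortion and collisional relaxation.

By (ii), the Heisenberg operators $Q_{ij}(t)$ that evolve from $n_in_j-\delta_{ij}/3$ are bounded and transform as a symmetric traceless tensor. The derivation of the law uses no other property of $Q$. The alignment tensor is $\mathsf A=\mathrm{Tr}[U\rho U^\dagger Q]$. It is diagonal in the axes $x,y,z$, with elements
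\begin{equation}
A_i=\langle\cos^2\theta_i\rangle(t)-1/3 .
\end{equation}

The reference signal is the alignment along the field after a linearly polarized kick $e^{ipn_y^2}$,
\begin{equation}
A_\parallel(p,t)=\sum_{N\ge1}c_N(t)\,p^N .
\label{ref}
\end{equation}
The series converges for all complex $p$ because $n_y^2$ is bounded. Its even and odd parts in $p$ are denoted by $A_+$ and $A_-$. Negative $p$ is physically accessible, since $A_\parallel(-p,t)$ is the alignment along $z$ after a circularly polarized kick with $\xi=2p$. For a freely rotating linear molecule this second measurement is not needed. Complex conjugation of the wave functions gives the known relation \cite{Gershnabel}
\begin{equation}
A_\parallel(-p,t)=A_\parallel(p,-t),
\label{reversal}
\end{equation}
where negative times refer to the continuation of the field-free signal. For the rigid rotor $H=BJ^2$, the time $-t$ is equivalent to $\pi/B-t$.

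\section{Results and discussion}

The main result is the following. \textit{Under assumptions (i) and (ii), for every kick strength, ellipticity and delay,}
\begin{equation}
A_i(t)=\sum_{N\ge1}c_N(t)\,\Pi_N^i(K),
\label{law}
\end{equation}
\textit{where the $c_N$ are the coefficients in Eq.~(\ref{ref}) and the $\Pi_N^i$ are the universal polynomials}
\begin{subequations}
\label{Pi}
\begin{align}
\Pi_{2m-1}^i&=\frac1{2m}\frac{\partial\Phi_m}{\partial k_i},
\label{Piodd}\\
\Pi_{2m}^i&=\Phi_m-\frac3m\,q_i\frac{\partial\Phi_m}{\partial q_i},
\label{Pieven}
\end{align}
\end{subequations}
\begin{equation}
\Phi_m=\frac{m!}{(2m)!}\sum_{\mu}\prod_{j=x,y,z}\frac{(2m-2\mu_j-1)!!}{\mu_j!}\,q_j^{\mu_j}.
\label{Phi}
\end{equation}
The sum runs over nonnegative integers with $\mu_x+\mu_y+\mu_z=m$, and $(-1)!!=1$. In Eq.~(\ref{Pieven}) the three $q_j$ are treated as independent variables.

The series (\ref{law}) can be summed. Let $\langle\cdot\rangle_{\bm n}$ be the uniform average over the sphere, and define the Abel-type transform
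\begin{equation}
\mathcal S[f](L)=\frac2\pi\int_0^{\pi/2}\big[f(p)+2pf'(p)\big]_{p=L\sin^2\chi}\,d\chi .
\end{equation}
\textit{Then, at each delay,}
\begin{align}
A_i=\Big\langle&\Big(1-\frac{3L_i^2}{L^2}\Big)\,\mathcal S[A_+](L)\notag\\
&+\frac{\partial\ln L}{\partial k_i}\,\mathcal S[pA_-](L)\Big\rangle_{\bm n}.
\label{closed}
\end{align}
Although it involves the classical vector (\ref{L}), this formula is exact in quantum mechanics, including at zero temperature. It uses the reference signal only for $|p|\le b^2\xi$. One set of linear-polarization calculations, in which the magnetic quantum number is conserved, therefore solves the problem for all ellipticities.

The proof has three steps. The first isolates the dependence on $K$. Write $\mathsf A=\sum_N\mathsf A^{(N)}$, with
\begin{equation}
\mathsf A^{(N)}=\frac{i^N}{N!}\mathrm{Tr}\big[(\mathrm{ad}_V^N\rho)\,Q\big]
\end{equation}
and $\mathrm{ad}_V\rho=[V,\rho]$. The series converges absolutely, because $\|\mathrm{ad}_V^N\rho\|_1\le(2\|V\|)^N$, where $\|\cdot\|_1$ is the trace norm. The term $N=0$ vanishes by isotropy. It remains to show that $A_i^{(N)}=c_N\Pi_N^i$ for $N\ge1$.

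Both sides are linear and trace-norm continuous in $\rho$, and $\rho$ commutes with $J^2$. One may thus assume that $\rho$ is supported on $J\le J_0$. Then $\mathrm{ad}_V^N\rho$ is supported on $J\le J_0+2N$, and $Q$ can be compressed to this finite-dimensional, rotation-invariant space. Both operators now have continuous kernels, and for every rotation $R$
\begin{align}
\rho(Rg,Rg')&=\rho(g,g'),\notag\\
Q(Rg',Rg)&=R\,Q(g',g)\,R^T .
\label{cov}
\end{align}

Let $\bm n$ and $\bm n'$ be the molecular axes in the orientations $g$ and $g'$. The vectors $\bm n+\bm n'$ and $\bm n-\bm n'$ are orthogonal. Call their directions $\bm e_1$ and $\bm e_2$, and set $\bm e_3=\bm e_1\times\bm e_2$ and $s=|\bm n\times\bm n'|$. Then
\begin{equation}
V(g)-V(g')=(\bm n+\bm n')\cdot K(\bm n-\bm n')=2s\kappa,
\label{shear}
\end{equation}
with $\kappa=\bm e_1\cdot K\bm e_2$. Pairs with $s=0$ do not contribute, and
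\begin{equation}
\mathsf A^{(N)}=\frac{i^N}{N!}\iint dg\,dg'\,(2s)^N\rho(g,g')\,\kappa^NQ(g',g).
\end{equation}
Replace $(g,g')$ by $(Rg,Rg')$ and average over $R$. By Eq.~(\ref{cov}), the quantities $s$, $\rho$ and $Q_{\mu\nu}=\bm e_\mu\cdot Q\bm e_\nu$ stay fixed while the frame rotates. The factor $\kappa^NQ$ is therefore replaced by
\begin{equation}
\sum_{\mu,\nu=1}^3Q_{\mu\nu}\,\big\langle\kappa^N\bm e_\mu\bm e_\nu^T\big\rangle_{\rm f},
\label{frames}
\end{equation}
where $\langle\cdot\rangle_{\rm f}$ is the uniform average over right-handed frames. All the dependence on $K$ is now in these averages, which are moments of an orthogonal-group integral of the kind studied in Ref.~\cite{Brezin}.

The second step shows that only one of them survives. The frame average is invariant under the following substitutions of $(\bm e_1,\bm e_2,\bm e_3)$.
\begin{itemize}
\item $(-\bm e_1,-\bm e_2,\bm e_3)$ preserves $\kappa$. It removes the terms $13$ and $23$ and their transposes.
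\item $(\bm e_1,-\bm e_2,-\bm e_3)$ reverses $\kappa$. It removes the diagonal terms for odd $N$, and the terms $12$ and $21$ for even $N$.
\item $(\bm e_2,\bm e_1,-\bm e_3)$ preserves $\kappa$. It makes the averages $11$ and $22$ equal.
\end{itemize}
Since $Q_{\mu\nu}$ is symmetric and traceless, expression (\ref{frames}) reduces to $Q_{12}G_N$ for odd $N$ and to $-Q_{33}G_N/2$ for even $N$, where
\begin{equation}
G_N=\begin{cases}
\langle\kappa^N(\bm e_1\bm e_2^T+\bm e_2\bm e_1^T)\rangle_{\rm f},&N\text{ odd},\\[2pt]
\langle\kappa^N(1-3\bm e_3\bm e_3^T)\rangle_{\rm f},&N\text{ even}.
\end{cases}
\end{equation}
Hence $\mathsf A^{(N)}$ equals $G_N(K)$ times a number that does not depend on $K$.

The third step evaluates $G_N$. The spherical average of $\prod_jn_j^{2\nu_j}$ is $\prod_j(2\nu_j-1)!!/(2\sum_j\nu_j+1)!!$. Applied to Eq.~(\ref{L}), it gives
\begin{equation}
\Phi_m=\lambda_{2m}\langle L^{2m}\rangle_{\bm n},\qquad
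\lambda_N=\frac{(2N+1)!!}{2^NN!}.
\label{moment}
\end{equation}
The definitions (\ref{Pi}) can then be written as
\begin{subequations}
\label{Pi2}
\begin{align}
\Pi_{2m-1}^i&=\lambda_{2m}\big\langle L^{2m-1}\,\partial L/\partial k_i\big\rangle_{\bm n},\\
\Pi_{2m}^i&=\lambda_{2m}\big\langle L^{2m}(1-3L_i^2/L^2)\big\rangle_{\bm n}.
\end{align}
\end{subequations}
Set $\bm l=\bm L/L$ and $\bm w=\bm l\times\bm n$, and parametrize the frames by
\begin{align}
\bm e_1&=\bm n,\qquad \bm e_2=\bm w\cos\varphi+\bm l\sin\varphi,\notag\\
\bm e_3&=\bm l\cos\varphi-\bm w\sin\varphi,
\end{align}
with $\bm n$ and $\varphi$ uniform. Then $\kappa=(L/2)\cos\varphi$.

For $N=2m-1$, the relation $\partial\kappa/\partial k_i=e_{1i}e_{2i}$ gives $(G_N)_{ii}=m^{-1}\partial\langle\kappa^{2m}\rangle_{\rm f}/\partial k_i$. This is a positive constant times $\Pi_N^i$.

For even $N$, let $h>0$ be the mean of $(\frac12\cos\varphi)^N$, and let
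\begin{align}
X&=\langle L^N(3\bm n\bm n^T-1)\rangle_{\bm n},\notag\\
Y&=\langle L^N(1-3\bm l\bm l^T)\rangle_{\bm n}.
\end{align}
The equality of the averages $11$ and $22$, together with $\sum_\mu\bm e_\mu\bm e_\mu^T=1$, gives $G_N=2hX$. On the other hand, the mean of $\cos^N\!\varphi\,\sin^2\varphi$ is that of $\cos^N\!\varphi$ divided by $N+2$. Direct integration over $\varphi$, with $\bm w\bm w^T=1-\bm n\bm n^T-\bm l\bm l^T$, then gives $G_N=h(NY+X)/(N+2)$. Eliminating $X$,
\begin{equation}
G_N=\frac{2hN}{2N+3}\,Y .
\end{equation}
Its diagonal is again a positive constant times $\Pi_N^i$.

Thus $A_i^{(N)}=\gamma_N\Pi_N^i(K)$, with $\gamma_N$ independent of $K$ and $i$. For $K=\mathrm{diag}(0,p,0)$ one has $L=|p\sin2\theta_y|$, $L_y=0$ and $\langle L^{2m}\rangle_{\bm n}=p^{2m}/\lambda_{2m}$. In this case $\Phi_m=p^{2m}$ and $\Pi_N^y=p^N$, so that $\gamma_N=c_N$. This proves Eq.~(\ref{law}).

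Equation~(\ref{closed}) follows from Eqs.~(\ref{Pi2}) and the Wallis integral $\mathcal S[p^N]=\lambda_NL^N$. Summation and averaging may be exchanged because $\lambda_N\le2N+1$, $L\le d$ and $|\partial L/\partial k_i|\le|\sin2\theta_i|\le1$. The proof also applies to a scalar observable, such as the population of a level $J$, for which only the average $\langle\kappa^N\rangle_{\rm f}$ appears. If its value after a linearly polarized kick is $f(p)$, its value after an elliptical kick is $\langle\mathcal S[f](L)\rangle_{\bm n}$.

The first orders show how the earlier rule is contained in the law. Set $\sigma=\sum_iq_i/2=\xi^2(1-3a^2b^2)$. One gap is the sum of the other two, so that $\sum_iq_i^2=2\sigma^2$, $\Phi_1=\sigma$ and $\Phi_2=\sigma^2$. Then
\begin{align}
\Pi_1^i&=\tfrac12(3k_i-\mathrm{tr}K),&\Pi_2^i&=\sigma-\tfrac32q_i,\notag\\
\Pi_3^i&=\sigma\Pi_1^i,&\Pi_4^i&=\sigma^2-\tfrac34q_i(q_i+\sigma).
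\label{low}
\end{align}
The rule of Refs.~\cite{Rouzee,Hertz} is $A_i\approx r_iA_\parallel(\xi)$, with
\begin{equation}
(r_x,r_y,r_z)=\Big(\frac{3a^2-1}2,\,1-\frac{3a^2}2,\,-\frac12\Big).
\label{rule}
\end{equation}
Since $r_i=\Pi_1^i/\xi$, it amounts to using the first-order weights at every order. Its error starts at second order, where it equals $c_2\xi^2a^2b^2(-\frac32,-\frac32,3)$ along $(x,y,z)$.

The rule nevertheless works at $\xi\simeq11$ in CO$_2$ at room temperature \cite{Hertz}. The reason is that the expansion parameter of a thermal sample is not $\xi$ but
\begin{equation}
\varepsilon=\xi\sqrt{\beta B},\qquad\beta=1/k_BT .
\end{equation}
\textit{For rigid linear molecules initially in thermal equilibrium, at all delays,}
\begin{subequations}
\label{bounds}
\begin{align}
\Big|A_i-\sum_{N\le M}c_N\Pi_N^i\Big|&\le\sum_{N>M}\Big(\frac{2e\varepsilon^2}N\Big)^{N/2},
\label{trunc}\\
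\big|A_i-r_iA_\parallel(\xi)\big|&\le\frac32\sum_{N\ge2}\Big(\frac{2e\varepsilon^2}N\Big)^{N/2}.
\label{err}
\end{align}
\end{subequations}
Both inequalities follow from $|r_i|\le1$, $d\le\xi$ and the two estimates
\begin{equation}
|\Pi_N^i|\le2d^N,\qquad|c_N(t)|\le\frac12\Big(\frac{2e\beta B}N\Big)^{N/2}.
\label{two}
\end{equation}

For the first estimate, note that $\bm L$ is linear in $K$. By Eq.~(\ref{moment}), $\Phi_m^{1/2m}$ is therefore a seminorm in $K$, equal to $|p|$ for a linearly polarized kick $p$. Up to a multiple of the identity, $K$ is the sum of two such kicks with strengths $k_y-k_x$ and $k_z-k_x$, whose moduli add up to $d$. The triangle inequality gives $\Phi_m\le d^{2m}$ and $|\partial\Phi_m^{1/2m}/\partial k_i|\le1$. Hence $|\Pi_{2m-1}^i|\le d^{2m-1}$ and $|\Pi_{2m}^i|\le2\Phi_m\le2d^{2m}$.

The second estimate combines an exponential weight \cite{Davies} with a standard singular-value argument \cite{Bhatia}. Let $v=n_y^2$ and $\eta=\mathrm{Im}\,p$. The spectrum of $Q_{yy}$ lies in $[-1/3,2/3]$, so that
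\begin{equation}
|A_\parallel(p,t)-1/6|\le\tfrac12\|e^{-\eta v}\rho\,e^{\eta v}\|_1 .
\end{equation}
Even and odd $J$ are not coupled by $v$, and in each of these sectors $\rho\propto e^{-\beta H}$. Let $E_1\le E_2\le\dots$ be the energies of one sector, counted with multiplicity, and let $H_\eta=e^{-\eta v}He^{\eta v}$. Integration by parts and $|\nabla v|\le1$ give
\begin{align}
\mathrm{Re}\langle\psi|H_\eta|\psi\rangle
&=\langle\psi|H-B\eta^2|\nabla v|^2|\psi\rangle\notag\\
&\ge\langle\psi|H-B\eta^2|\psi\rangle .
\end{align}
On antisymmetrized products of $r$ wave functions, the real part of the generator is thus at least $\sum_{j\le r}(E_j-B\eta^2)$. The norm of $e^{-\beta H_\eta}$ acting on these products is then at most $\prod_{j\le r}e^{-\beta(E_j-B\eta^2)}$. This norm is the product of the $r$ largest singular values of $e^{-\beta H_\eta}$. For decreasing positive sequences, inequalities between all partial products imply the same inequalities between partial sums (Weyl's lemma \cite{Bhatia}). Hence $\|e^{-\beta H_\eta}\|_1\le e^{\beta B\eta^2}\mathrm{Tr}\,e^{-\beta H}$ in each sector, and
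\begin{equation}
|A_\parallel(p,t)-1/6|\le\tfrac12e^{\beta B|p|^2}.
\end{equation}
Cauchy's inequality on the circle $|p|^2=N/2\beta B$ completes the proof of Eq.~(\ref{two}).

The error of the rule is therefore $O(\varepsilon^2)$ at all delays, however many rotational quanta are exchanged. The constants are not sharp. For the conditions of Ref.~\cite{Hertz} ($\xi=11.1$ \cite{Daems}, $B=0.39$~cm$^{-1}$, $\varepsilon\simeq0.48$), Eq.~(\ref{err}) is too generous to be useful. Equation~(\ref{trunc}), in contrast, guarantees that ten terms of the law give the alignment to within $2\times10^{-5}$.

The signs of the polynomials bear on the three-dimensional characterization. Each $\Phi_m$ is symmetric in the $q_j$, and all its coefficients are positive. Pairing the monomials that are exchanged by $q_i\leftrightarrow q_j$ shows that $(q_i\partial_{q_i}-q_j\partial_{q_j})\Phi_m$ has the sign of $q_i-q_j$. Moreover $\sum_i\Pi_{2m}^i=0$, and the three gaps are never all equal. It follows that $\Pi_{2m}^i$ is negative on the axis with the largest gap and positive on the axis with the smallest. Here $(d_x,d_y,d_z)=\xi(b^2,a^2,b^2-a^2)$, so that
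\begin{equation}
\Pi_{2m}^x<0\quad(a^2\le\tfrac12),\qquad\Pi_{2m}^y>0\quad(a^2\le\tfrac13).
\label{signs}
\end{equation}
Also $\Pi_{2m-1}^y>0$, since $\partial_{k_y}\Phi_m=2d_x\partial_{q_x}\Phi_m+2d_z\partial_{q_z}\Phi_m$. For any fixed $a^2\le1/3$, no order is therefore missing from $A_y$. \textit{The alignment along the major axis, known on an interval of fluences, determines all the $c_N$, and hence the full tensor for every polarization.} The second probe direction of Ref.~\cite{Hertz} is thus replaced by a fluence scan. This is a uniqueness statement, and its sensitivity to noise is not examined here.

At the magic ellipticity $a^2=1/3$ one has $q_y=q_z$ and $k_x=(k_y+k_z)/2$. Equations~(\ref{Pi}) give $\Pi_{2m-1}^x=0$ and $\Pi_{2m}^y=\Pi_{2m}^z$ for all $m$. The two parts of the reference signal then separate completely:
\begin{subequations}
\begin{align}
A_x&=-\tfrac13c_2\xi^2-\tfrac4{27}c_4\xi^4-\cdots,\\
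A_y-A_z&=c_1\xi+\tfrac13c_3\xi^3+\cdots .
\end{align}
\end{subequations}
The magic ellipticity cancels every odd order along the minor axis and, by Eq.~(\ref{signs}), no even order. In particular $A_x=-\frac34A_+(2\xi/3)+O(\xi^6)$. For a freely rotating linear molecule, Eq.~(\ref{reversal}) gives $A_z(t)=A_y(-t)$. This is the exact form of the alternation of Ref.~\cite{Daems}.

No other choice of parameters cancels the residual signal of a thermal sample of free rigid linear rotors. The second time derivative of $A_i$ at $t=0$ is the mean value in $\rho$ of $-[H_K,[H_K,n_i^2]]$, with $H_K=B(\bm J+\bm L)^2$. This operator is a polynomial of degree two in $\bm J+\bm L$, so only the orders $N\le2$ contribute. The order $N=1$ is odd in $t$ by Eq.~(\ref{reversal}) and drops out. The order $N=2$ is given by classical mechanics for molecules initially at rest. For linear polarization these move as $\theta(t)=\theta-2Bpt\sin2\theta$, whence $\ddot c_2(0)=-8B^2\langle\sin^22\theta\cos2\theta\rangle_{\bm n}=64B^2/105$. Therefore
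\begin{equation}
\ddot A_x(0)=\frac{64}{105}B^2\,\Pi_2^x<0 .
\end{equation}
\textit{The alignment along the minor axis does not vanish identically for any ellipticity, temperature or nonzero kick strength.}

The departure from the rule (\ref{rule}) can also be computed at saturation. For a free rigid linear rotor, the time average $\bar A_i$ is the mean value of the part of $n_i^2-1/3$ that is diagonal in $J$, namely
\begin{equation}
\frac23\,\frac{\bm J^2-3J_i^2}{4\bm J^2-3}.
\label{diag}
\end{equation}
As before, $\rho$ may be truncated in $J$. Since $U^\dagger\bm JU=\bm J+\bm L$, the joint moments of the commuting pair $(J_i/\xi,\bm J^2/\xi^2)$ tend, as $\xi\to\infty$, to those of $(L_i/\xi,L^2/\xi^2)$ with $\bm n$ uniform. The latter pair is bounded and independent of $\xi$, so the joint distributions converge. The function (\ref{diag}) is bounded on the spectrum, and $L\ne0$ almost everywhere. Hence
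\begin{equation}
\bar A_i\to\tfrac16\big\langle1-3L_i^2/L^2\big\rangle_{\bm n}.
\end{equation}
This is also what Eq.~(\ref{closed}) gives when $A_+$ is replaced by its known saturated average $1/6$ \cite{Kamalov}.

The remaining average is elementary. Write $\bm n=\bm Z/|\bm Z|$, with independent standard Gaussian variables $Z_j$. By Eq.~(\ref{L}), $L_i^2/L^2=W_i/\sum_jW_j$, where $W_j=d_j^2/Z_j^2$. The $W_j$ are independent L\'evy variables, and the mean of $e^{-uW_j}$ is $e^{-d_j\sqrt{2u}}$. Using $1/W=\int_0^\infty e^{-uW}du$ for $W=\sum_jW_j$, one obtains
\begin{equation}
\Big\langle\frac{L_i^2}{L^2}\Big\rangle_{\bm n}
=\int_0^\infty\frac{d_i\,du}{\sqrt{2u}}\,e^{-\sqrt{2u}\sum_jd_j}
=\frac{d_i}{\sum_jd_j}.
\end{equation}
\textit{At any fixed temperature, the time averages of $\langle\cos^2\theta_i\rangle$ along $x$, $y$ and $z$ thus saturate at}
\begin{equation}
\frac14,\qquad\frac12-\frac{a^2}{4b^2},\qquad\frac14+\frac{a^2}{4b^2}.
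\label{sat}
\end{equation}
The value along the minor axis is the same for all ellipticities. At $a^2=1/3$, Eq.~(\ref{sat}) gives $(1/4,3/8,3/8)$, whereas the rule would give $(1/3,5/12,1/4)$. The common baseline of about $0.36$ reported along $y$ and $z$ for a cold sample in Ref.~\cite{Daems} lies between the isotropic value and the limit $3/8$.

It remains to delimit the validity of the law. Polynomial isotropic tensor functions of the traceless part $K_0$ of $K$ are combinations of $K_0$ and of the traceless part of $K_0^2$, with coefficients polynomial in $\mathrm{tr}K_0^2$ and $\mathrm{tr}K_0^3$ \cite{Spencer}. There is only one such function in each of the degrees 1, 2 and 3. Equation~(\ref{law}) therefore holds through third order for any rigid molecule and any pulse duration, provided the reference pulse has the same envelope. In degree 4 there are two such functions, and Eq.~(\ref{shear}) is what selects $\Pi_4$.

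\textit{For every polarizability with three distinct principal values, this selection fails for some isotropic state and tensor observable.} To see this, let $\alpha$ be the traceless part of the polarizability, scaled so that $V=\mathrm{tr}(Kg\alpha g^T)$. Take the rotational ground state $|0\rangle$ and the observable $Q_{ij}=|f_{ij}\rangle\langle0|+|0\rangle\langle f_{ij}|$, where $f(g)$ is the traceless part of $g\alpha^2g^T$. Then
\begin{equation}
\mathsf A^{(4)}=\frac1{12}\iint dg\,dg'\,[V(g)-V(g')]^4f(g).
\end{equation}
This is a rotation-invariant polynomial of degree six in $\alpha$. It can thus be written as $(\mathrm{tr}\,\alpha^2)^3C_1(K)+D(\alpha)C_2(K)$, where $D$ is the discriminant of $\alpha$. For axial $\alpha$ one has $D=0$ and the law applies, so $C_1$ is a multiple of $\Pi_4$.

For $\alpha$ with principal values $(1,-1,0)$, one has $V=2\kappa$ and $f=(1-3\bm e_3\bm e_3^T)/3$ in a suitable body frame. The odd moments of $\kappa$ and the mean of $f$ vanish, so $\mathsf A^{(4)}$ is a nonzero multiple of $G_4+6\langle\kappa^2\rangle_{\rm f}G_2$. The first term is proportional to $\Pi_4$, and the second is a nonzero multiple of $\sigma\Pi_2$. These two polynomials are not proportional. They coincide for linear polarization, but at $a^2=1/3$ their $x$ components are $-4\xi^4/27$ and $-\xi^4/9$. Hence $C_2$ is not a multiple of $\Pi_4$, and the law fails at fourth order whenever $D(\alpha)\ne0$.

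\section{Summary and conclusion}

The approximate superposition rule for elliptically polarized pulses has been replaced by an exact law, Eqs.~(\ref{law}) and (\ref{closed}). For a sudden kick acting on an isotropic sample of linear or symmetric-top molecules, the whole alignment tensor follows from the linear-polarization signal through a universal transform. The law holds at any intensity and temperature, and under any isotropic relaxation. It holds for all isotropic states and rank-two observables if and only if the polarizability is axially symmetric.

The earlier rule is its first order. For thermal linear rotors the error of that rule is $O(\xi^2B/k_BT)$, uniformly in time. The magic ellipticity removes all odd orders along the minor axis and none of the even ones, and at saturation the permanent alignment takes the values (\ref{sat}). A fluence scan along a single probe direction contains the complete three-dimensional information.

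These results are analytical. Beyond third order they rely on the sudden approximation, and corrections due to a finite pulse duration have not been estimated. Equation~(\ref{closed}) has no adjustable parameter, so it can be tested by comparing fluence scans recorded with linear and elliptical pumps.

\end{document}
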